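# Sharp memory loss and quenched mixing for intermittent maps with infinite measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cone of zero-mean functions that is preserved by all Liverani–Saussol–Vaienti transfer operators with parameter in a compact subset of $(0,\infty)$. It gives memory loss and a ratio limit theorem for arbitrary compositions of these maps. For a single map we obtain the sharp rate of memory loss for every parameter. In infinite measure this rate was known only on tiny parameter intervals, by a computer-assisted proof. For random compositions we prove quenched mixing in infinite measure, with the exact constant, and we find the leading term of quenched correlations in finite measure.

## 1. Introduction

For $\alpha>0$ the LSV map [LSV] is
$$f_\alpha(x)=x\bigl(1+(2x)^\alpha\bigr)\ \text{ on }[0,\tfrac12],\qquad f_\alpha(x)=2x-1\ \text{ on }(\tfrac12,1].$$
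Its absolutely continuous invariant measure is infinite exactly when $\alpha\ge1$. Let $g_\alpha$ be the inverse of the left branch. The transfer operator is $L_\alpha=A_\alpha+B$, where
$$A_\alpha\varphi=g_\alpha'\cdot\varphi\circ g_\alpha,\qquad B\varphi(x)=\tfrac12\varphi\bigl(\tfrac{1+x}2\bigr).$$
Fix $0<\alpha_-\le\alpha_+<\infty$. For a sequence $(\alpha_t)_{t\in\mathbb Z}$ in $[\alpha_-,\alpha_+]$ and $s\le t$, put
$$L_{s,t}=L_{\alpha_{t-1}}\cdots L_{\alpha_s},\qquad G_{s,t}=g_{\alpha_s}\circ\dots\circ g_{\alpha_{t-1}},\qquad \tau(s,t)=G_{s,t}(1).$$
Thus $\tau(s,t)$ is the measure of the set of points that use only the left branch between times $s$ and $t$. Write $S_\gamma(n)=\sum_{j=1}^nj^{-\gamma}$.

### Previous results

*One map.* For $\alpha<1$, sharp correlation asymptotics and the memory loss rate $n^{-1/\alpha}$ come from the operator renewal theory of Sarig [S] and Gouëzel [G1]. For $\alpha\ge1$, the asymptotics of $L_\alpha^n$ away from $0$ are due to Melbourne and Terhesiu [MT] and Gouëzel [G2], following Thaler [T].

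The first rate of memory loss for $\alpha\ge1$ was found by Korepanov and Wei [KW], after work on Markov chains in [CK]. With $\beta=1/\alpha$, their sharp rate for $C^2$ densities is
$$R_\alpha(n)=\frac{S_{2\beta}(n)}{n^\beta S_\beta(n)}\asymp
\begin{cases}n^{-1/\alpha},&\alpha<1,\\ (n\log n)^{-1},&\alpha=1,\\ n^{-1},&1<\alpha<2,\\ n^{-1}\log n,&\alpha=2,\\ n^{-2/\alpha},&\alpha>2.\end{cases}$$
Their proof needs a monotonicity property of the invariant density, which they conjecture for all $\alpha$. It has been verified by rigorous numerics [KWW] for $\beta$ within $10^{-51}$ of finitely many values.

*Varying maps.* For nonstationary and quenched dynamics in the finite measure regime, upper bounds on memory loss and correlations were proved in [AHNTV, BBR, KL1, KL2, DHL]. Wang [W] studies the equivariant probability densities for independent parameters with minimum below $1$. In infinite measure there are annealed results: stationary densities [IT], and correlation asymptotics for a piecewise affine model [BB].

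I know of no quenched mixing theorem or nonstationary memory loss rate for these maps in infinite measure. I also know of no exact quenched correlation asymptotics in finite measure. The Fourier methods of operator renewal theory need a convolution structure, which a fixed realisation of the noise does not have.

### New results

Put $D=x\,\frac d{dx}$. For $\varphi$ locally Lipschitz on $(0,1]$, let $[\varphi]_r=\operatorname{ess\,sup}x^{-r}|D\varphi|$. In particular $[\varphi]_1$ is the Lipschitz constant. Let $u(s,t)=L_{s,t}1(1)$, which is the minimum of $L_{s,t}1$.

**Theorem A (all sequences).** Let $r\in(-1,1]\setminus\{0\}$ and $r^*=\min(1,1+r)$. Suppose that $\int\varphi=0$ and $[\varphi]_r\le1$. For every sequence in $[\alpha_-,\alpha_+]$ and all $s\le t$:

- (a) $\|L_{s,t}\varphi\|_{L^1}\le C_r\,\tau(s,t)^{r^*}$;
- (b) $|L_{s,t}\varphi(x)|\le C_r\,x^{-K}\tau(s,t)^{r^*}u(s,t)$ for $x\in(0,1]$;
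- (c) if $r>0$, then $\sum_{t\ge s}\sup_xx^K|L_{s,t}\varphi(x)|\le C/r$.

Here $C$ and $K$ depend only on $\alpha_\pm$, and $C_r$ depends also on $r$.

**Theorem B (the Korepanov–Wei rate for all parameters).** For every $\alpha>0$ and every Lipschitz $\varphi$ with $\int\varphi=0$,
$$\|L_\alpha^n\varphi\|_{L^1}\le C[\varphi]_1R_\alpha(n)\qquad(n\ge1).$$
There is a zero-mean $\varphi\in C^\infty[0,1]$ with $[\varphi]_1\le1$ and $\|L_\alpha^n\varphi\|_{L^1}\ge cR_\alpha(n)$ for all $n\geq1$. The constants $c,C>0$ are locally uniform in $\alpha$.

The proof uses no numerics. It bypasses the monotonicity property of [KW], which we do not prove.

For the random results, let $(\Omega,\mathbb P,\sigma)$ be invertible and ergodic. Let $\alpha:\Omega\to[\alpha_-,\alpha_+]$ be measurable with essential infimum $\alpha_-$, and put $\alpha_t=\alpha\circ\sigma^t$. We assume one of the following:

- **(I)** the $\alpha_t$ are independent, with an arbitrary law;
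- **(E)** $\mathbb P(\alpha=\alpha_-)>0$, with no mixing assumption.

Put $\beta=1/\alpha_-$ and $V(x)=\mathbb E(2x)^\alpha$. Define $\ell_n$ by $\alpha_-\,n\,V(\ell_n)=1$. This sequence is regularly varying with index $-\beta$. Write $f_\omega^n=f_{\alpha_{n-1}}\circ\dots\circ f_{\alpha_0}$.

**Theorem C (quenched mixing in infinite measure).** Let $\alpha_-\ge1$ and $W_n=\sum_{i=1}^n\ell_i$. There is a measurable family of positive, continuous, nonintegrable functions $h_\omega$ on $(0,1]$ with $L_{\alpha(\omega)}h_\omega=h_{\sigma\omega}$ and $\mathbb Eh_\omega(\frac12)=2$. For almost every $\omega$ and every Riemann integrable $\varphi$,
$$\Gamma(\beta)\Gamma(2-\beta)\,W_n\,\frac{L_{0,n}\varphi}{h_{\sigma^n\omega}}\longrightarrow\int_0^1\varphi$$
uniformly on compact subsets of $(0,1]$.

In particular, let $d\mu_\omega=h_\omega dx$. Let $E$ be an interval and $F$ a measurable set, both of positive measure and bounded away from $0$. Then
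$$\mu_\omega\bigl(E\cap(f^n_\omega)^{-1}F\bigr)\sim\frac{\mu_\omega(E)\,\mu_{\sigma^n\omega}(F)}{\Gamma(\beta)\Gamma(2-\beta)W_n}.$$

**Theorem D (quenched correlations in finite measure).** Let $\alpha_-<1$. Let $h_\omega=\lim_nL_{-n,0}1$ be the equivariant probability densities, and put $Z_n=\frac12\mathbb Eh_\omega(\frac12)\sum_{i>n}\ell_i$. For almost every $\omega$ and every Lipschitz $\varphi$,
$$L_{0,n}\varphi=(1+Z_n)\,h_{\sigma^n\omega}\int_0^1\varphi+o(Z_n)$$
uniformly on compact subsets of $(0,1]$.

So for $v_1$ Lipschitz and $v_2$ bounded, both supported away from $0$, the quenched correlation equals $Z_n\bigl(\mu_\omega(v_1)\mu_{\sigma^n\omega}(v_2)+o(1)\bigr)$.

### Method

In Lemma 4 we follow Bahsoun, Bose and Ruziboev [BBR], who control $\tau^{-\alpha_-}$ by a law of large numbers. They also couple densities along a fixed realisation of the noise. Their coupling needs integrable return times.

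Our cone can be read as a coupling whose form is preserved at every step. In an uncoupled pair, the leading point $y$ has a regular density, and the trailing point is distributed on $[0,y]$ according to a fixed profile. This forces the difference of the two densities to have one sign on $[\frac12,1]$ at all times. That sign property is an analogue of Kaluza's theorem on log-convex sequences [Ka]. Other cones and monotonicity arguments appear in [LSV, T, KW].

## 2. Preliminaries

Let $Y=[\frac12,1]$ and $A_{s,t}\varphi=G_{s,t}'\cdot\varphi\circ G_{s,t}$. Splitting at the last or first use of $B$ gives, for $s\le m\le t$,
$$L_{s,t}=A_{s,t}+\sum_{j=s}^{t-1}A_{j+1,t}BL_{s,j},\tag{1}$$
$$L_{s,t}=L_{m,t}A_{s,m}+\sum_{j=s}^{m-1}L_{j+1,t}BA_{s,j}.\tag{2}$$

The quantity $\tau(s,t)$ increases in $s$ and decreases in $t$. Since $G_{s,t}$ is concave, $\tau(s,t+1)=G_{s,t}(\frac12)\ge\frac12\tau(s,t)$.

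For a single map, $\tau_n=g_\alpha^n(1)$ satisfies $\tau_{n+1}^{-\alpha}-\tau_n^{-\alpha}\asymp1$. Hence, locally uniformly in $\alpha$,
$$\tau_n\asymp(n+1)^{-1/\alpha},\qquad \tau_n-\tau_{n+1}\asymp\tau_n/(n+1).$$
As $g_\alpha\le\mathrm{id}$ and $g_\alpha$ increases with $\alpha$, every sequence satisfies
$$\tau(s,t)\le C\bigl(1+\#\{s\le j<t:\alpha_j\le\gamma\}\bigr)^{-1/\gamma}\qquad(\alpha_-\le\gamma\le\alpha_+).\tag{3}$$

Drop the index $\alpha$, and put $\xi=(2g)^\alpha\in(0,1]$ and $\lambda=xg'/g$. Then
$$x=g\,(1+\xi),\qquad g'=\frac1{1+(1+\alpha)\xi},\qquad 1-\lambda=\alpha\xi g',\qquad D\xi=\alpha\lambda\xi,$$
and therefore
$$DA\psi=\lambda\,AD\psi-(1+\alpha)\lambda(1-\lambda)A\psi,\qquad DB\psi=\frac x{1+x}\,BD\psi.\tag{4}$$

Let $\mathcal C_K$ be the cone of locally Lipschitz $\psi\ge0$ on $(0,1]$ with $|D\psi|\le K\psi$ almost everywhere. By (4), $A$ and $B$ preserve $\mathcal C_K$ when $K\ge1+\alpha_+$. For $\psi\in\mathcal C_K$ we have $x^K\psi(1)\le\psi(x)\le x^{-K}\psi(1)$. Moreover, with constants depending on $K$,
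$$B\psi\asymp\int_0^1B\psi=\int_Y\psi\asymp\psi(1)\ \text{ on }[0,1],\qquad[B\psi]_1\le C\psi(1).\tag{5}$$
Let $\mathcal D$ consist of the nonincreasing members of $\mathcal C_{1+\alpha_+}$. This cone contains $1$ and is preserved by $A$ and $B$.

## 3. An invariant cone of zero-mean functions

Fix $\theta\in(0,1]$ with $\theta<\alpha_-$. For $M\ge1$ put
$$\chi(x)=x(1+Mx^\theta)^{-1/\theta},\qquad p=\frac{D\chi}\chi=\frac1{1+Mx^\theta}.$$
Note that $Dp=-\theta p(1-p)$. Let $\varphi$ be locally Lipschitz on $(0,1]$ and integrable, with $\int\varphi=0$. Write $\Phi(x)=\int_0^x\varphi$ and
$$\mathcal T\varphi=\frac{p\,\Phi}x-\varphi=-\chi\cdot(\Phi/\chi)'.$$
Since $\Phi(1)=0$,
$$\Phi(x)=\chi(x)\int_x^1\frac{\mathcal T\varphi}\chi.\tag{6}$$
Define
$$\mathcal N=\{\varphi:\mathcal T\varphi\in\mathcal C_K\}.$$
In coupling terms, $\mathcal T\varphi$ is the density of the leading point $y$, and the trailing point has law $d\chi/\chi(y)$ on $[0,y]$.

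**Proposition 1.** There are $K\ge\max(4,2+\alpha_+)$ and $M$, depending only on $\alpha_\pm$ and $\theta$, such that $L_\alpha\mathcal N\subset\mathcal N$ for all $\alpha\in[\alpha_-,\alpha_+]$. Moreover, let $\varphi\in\mathcal N$, $q=-B\varphi$ and $d=q(0)$. Then $d\ge0$, and for $0<x\le1$,
$$q(x)\asymp d,\qquad[q]_1\le Cd,\qquad\int_0^xq\ge d\,\chi(x),\qquad|\varphi(x)|\le Cd\,x^{-K}.\tag{7}$$

*Proof.* We choose $K$ first and $M$ afterwards. No implied constant in this proof depends on $M$.

Let $\psi=\mathcal T\varphi\in\mathcal C_K$. If $\psi(1)=0$ then $\varphi=0$, so assume $\psi(1)=1$. By (6),
$$0\le\Phi\le\int_x^1\psi\le x^{1-K},\qquad|\varphi|\le\psi+\Phi/x\le2x^{-K}.\tag{8}$$
The primitive of $L\varphi$ is $\Phi\circ g-\int_0^xq$. With $\bar q=\frac1x\int_0^xq$, this gives
$$\mathcal TL\varphi=A\psi+P+Q,$$
where
$$P=\Delta\cdot\Phi\circ g,\qquad\Delta=\frac{p-\lambda\,p\circ g}x,\qquad Q=q-p\bar q.$$

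*Step 1: the term $A\psi+P$ near zero.* Direct calculation gives
$$x\Delta=p\cdot(p\circ g)\cdot\Bigl[(1-\lambda)+Mg^\theta\bigl(1-\lambda(1+\xi)^\theta\bigr)\Bigr].$$
Both $1-\lambda$ and $1-\lambda(1+\xi)^\theta$ have the form $\xi F(\xi,\alpha)$ with $F$ smooth. The values $F(0,\alpha)$ are $\alpha$ and $\alpha-\theta$, both positive. The logarithmic $D$-derivatives of $x$, $p$, $p\circ g$, $g^\theta$ and $\xi$ are bounded independently of $M$. So there are $x_*>0$ and $K_1$, depending only on $\alpha_\pm$ and $\theta$, such that
$$\Delta>0\quad\text{and}\quad|D\Delta|\le K_1\Delta\quad\text{on }(0,x_*].$$
Since $p\circ g\ge p$, we have $x\Delta\le1-\lambda$. By (8), $|D(\Phi\circ g)|=x|A\varphi|\le xA\psi+\Phi\circ g$. Hence on $(0,x_*]$,
$$|DP|\le(K_1+1)P+(1-\lambda)A\psi.$$
By (4), $|DA\psi|\le\bigl(\lambda K+(1+\alpha)(1-\lambda)\bigr)A\psi$. Fix $K=\max(4,\,2+\alpha_+,\,K_1+1)$. Adding the two bounds gives
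$$|D(A\psi+P)|\le K(A\psi+P)\quad\text{on }(0,x_*].$$

*Step 2: the term $Q$.* On $Y$ we have $p+|Dp|=O(1/M)$. By (8), $q=B\psi+O(1/M)$ in the Lipschitz norm on $[0,1]$. Also $B\psi\ge2^{-K-1}$. Write
$$Q=(1-p)q+p(q-\bar q).$$
Since $D\bar q=q-\bar q$, we have $|q-\bar q|+|D(q-\bar q)|=O(x)$. Since $\theta\le1$, we have $px\le(1-p)/M$. Consequently
$$Q=Q_0+e,\qquad Q_0=(1-p)B\psi,\qquad|e|+|De|\le CM^{-1}Q_0.$$
By (4), $|DQ_0|\le(1+K/2)Q_0\le(K-1)Q_0$. So for large $M$ we have $Q\ge0$ and $|DQ|\le KQ$ on $(0,1]$.

*Step 3: the term $P$ away from zero.* On $[x_*,1]$ we have $|P|+|DP|=O(1/M)$, while $Q_0$ is bounded below. There $P$ can be included in the error $e$. Thus for large $M$ we have $P+Q\ge0$ and $|D(P+Q)|\le K(P+Q)$ on $[x_*,1]$.

As $A\psi\in\mathcal C_K$, the three steps give $\mathcal TL\varphi\in\mathcal C_K$. The third assertion in (7) follows from $(\chi^{-1}\int_0^xq)'=Q/\chi\ge0$. The others follow from $q=B\psi+O(1/M)$, (5) and (8). ∎

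From now on $M$ is fixed, so $\chi\asymp x$. For $\varphi\in\mathcal N$ let $\varphi_t=L_{s,t}\varphi$, with associated $\Phi_t$, $q_t$, $d_t$. By (1),
$$\varphi_t=A_{s,t}\varphi-\sum_{j=s}^{t-1}A_{j+1,t}\,q_j\le A_{s,t}\varphi.\tag{9}$$
As $\varphi_t$ has zero mean, this gives
$$\|\varphi_t\|_{L^1}\le2\int_0^{\tau(s,t)}\max(\varphi,0).\tag{10}$$
The function $\Phi_t/\chi$ is nonnegative and nonincreasing. Call its limit at zero $w_t$. From $\mathcal T\varphi_t\geq0$ and $\Phi_{t+1}=\Phi_t\circ g_{\alpha_t}-\int_0^xq_t$ we get
$$\varphi_t\le\Phi_t/x\le w_t,\qquad w_{t+1}=w_t-d_t\ge0.\tag{11}$$

For $r\in(-1,\theta]\setminus\{0\}$, let $\varphi^{(r)}\in\mathcal N$ be the function defined through (6) by $\mathcal T\varphi^{(r)}=x^r$.

**Lemma 2.** Let $r\in(-1,\theta]\setminus\{0\}$.

1. If $\int\varphi=0$ and $[\varphi]_r\le1$, then $\varphi$ is a difference of two elements of $\mathcal N$ whose images under $\mathcal T$ are at most $Cx^r/(1+r)$.
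2. If $\varphi\in\mathcal N$ and $\mathcal T\varphi\le x^r$, then $|\varphi|+\Phi/x\le C|r|^{-1}x^{r^*-1}$.

*Proof.* Let $\bar\varphi=\Phi/x$. Then $D\bar\varphi=\varphi-\bar\varphi=\frac1x\int_0^xD\varphi$, which has modulus at most $x^r/(1+r)$. In particular $|\varphi(1)|\le1/(1+r)$. Since $r\le\theta$,
$$x^\theta|\varphi(x)|\le x^\theta|\varphi(1)|+x^\theta\int_x^1y^{r-1}dy\le x^r\bigl(|\varphi(1)|+1/\theta\bigr).$$
Now $\mathcal T\varphi=p(\bar\varphi-\varphi)-(1-p)\varphi$ and $1-p\le Mx^\theta$. Hence $|\mathcal T\varphi|+|D\mathcal T\varphi|\le C'x^r$ with $C'=C/(1+r)$. It follows that $\varphi+2C'\varphi^{(r)}\in\mathcal N$, which proves the first assertion. The second follows from (6). ∎

## 4. Proof of Theorem A

Take $\theta=\min(1,\alpha_-/2)$. Since $[\varphi]_\theta\le[\varphi]_r$ for $r\ge\theta$, we may assume $r\le\theta$. By Lemma 2 we may also assume $\varphi\in\mathcal N$ and $\mathcal T\varphi\le x^r$.

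Part (a) then follows from (10). Part (c) follows from (7) and $\sum_td_t\le w_s\le C/r$. We prove (b) in five steps.

*Step 1: a supremum bound.* By (1), $L_{s,t}1(0)=1+\sum_{j=s}^{t-1}BL_{s,j}1(0)$. Integrating (1) and using (5),
$$1=\tau(s,t)+\sum_{j=s}^{t-1}\int_0^{\tau(j+1,t)}BL_{s,j}1\ge c\,\tau(s,t)\,L_{s,t}1(0).$$
Since $L_{s,t}1$ is a nonincreasing probability density, we obtain
$$L_{s,t}1(x)\le\min\Bigl(\frac1x,\frac C{\tau(s,t)}\Bigr),\qquad\sum_{j=s}^tu(s,j)\le\frac C{\tau(s,t)}.\tag{12}$$

*Step 2: comparison.* We claim that every continuous nonincreasing $\psi\ge0$ satisfies
$$L_{s,t}\psi(x)\le Cx^{-K}\|\psi\|_{L^1}\,u(s,t).\tag{13}$$
For $N\ge M$, define $\chi_N$ and $p_N$ like $\chi$ and $p$, with $N$ in place of $M$. The function
$$\rho_N=\chi_N'/\chi_N(1)=(1+N)^{1/\theta}(1+Nx^\theta)^{-1-1/\theta}$$
is a probability density in $\mathcal C_2$. Moreover,
$$\mathcal T(\rho_N-1)=(N-M)\,x^\theta p\,p_N\,\frac{\chi_N}{x\,\chi_N(1)}+(1-p)\in\mathcal C_2.$$
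So $L_{s,t}(\rho_N-1)$ lies in $\mathcal N$, and is therefore nonpositive at $1$. This gives
$$L_{s,t}\rho_N(x)\le x^{-K}L_{s,t}\rho_N(1)\le x^{-K}u(s,t).$$
For $N=M\varepsilon^{-\theta}$ we have $1_{(0,\varepsilon]}\le C\varepsilon\rho_N$. Writing $\psi$ as a mixture of these indicators proves (13).

Applying (13) to $\psi=L_{s,k}1$ gives
$$u(s,t)\le Cu(k,t)\qquad(s\le k\le t).\tag{14}$$

*Step 3: the reverse inequality.* Let $\psi=L_{s,k}1$. By (2), (5), (14) and (12),
$$u(s,t)\ge c\sum_{j=k}^{t-1}u(j+1,t)\int_{\tau(k,j+1)}^{\tau(k,j)}\psi\ \ge\ c'\,u(k,t)\Bigl(1-C\frac{\tau(k,t)}{\tau(s,k)}\Bigr).$$
So there is $c_0>0$ such that $u(k,t)\le Cu(s,t)$ whenever $\tau(k,t)\le c_0\tau(s,k)$.

*Step 4: an intermediate time.* We have
$$(1+\xi)^{1+\theta}\le1+(1+2\theta)\xi\le1/g'.$$
Thus $G'\le(G/x)^{1+\theta}$ for $G=g$, and hence for every $G=G_{s,k}$. Equivalently, $G(x)^{-\theta}-x^{-\theta}$ is nondecreasing. Comparing $x=\tau(k,t)$ with $x=1$ gives
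$$\tau(s,t)^{-\theta}\le\tau(s,k)^{-\theta}+\tau(k,t)^{-\theta}.$$
Fix $\Lambda$ with $\Lambda^\theta-1\ge c_0^{-\theta}$. If $\Lambda\tau(s,t)>1$, take $k=s$. Otherwise take the largest $k$ with $\tau(s,k)\ge\Lambda\tau(s,t)$. The last display then gives $\tau(k,t)\le c_0\tau(s,k)$. In both cases,
$$\tau(s,k)\le2\Lambda\tau(s,t),\qquad u(k,t)\le Cu(s,t).$$

*Step 5: conclusion.* By (9), (7) and Lemma 2,
$$|\varphi_k|\le C_rA_{s,k}(x^{r^*-1})+C\sum_{j=s}^{k-1}d_jA_{j+1,k}1.$$
The right side is nonincreasing. Its integral is at most $C_r\tau(s,k)^{r^*}$, because integrating (9) gives $\sum_j\int A_{j+1,k}q_j=\Phi(\tau(s,k))$. Apply (13) between times $k$ and $t$, and use Step 4. This proves (b). ∎

## 5. Proof of Theorem B

In this section $\alpha_t\equiv\alpha$, $\beta=1/\alpha$ and $L=L_\alpha$. Constants are uniform for $\alpha\in[\alpha_-,\alpha_+]$.

**Proposition 3.** Let $r\in(0,1]$ with $r<\alpha_-$, and take $\theta=r$. Put
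$$\Sigma(n)=S_{(1+r)\beta}(n),\qquad R^{(r)}(n)=\frac{\Sigma(n)}{n^\beta S_\beta(n)}.$$
Then $\|L^n\varphi\|_{L^1}\le C[\varphi]_rR^{(r)}(n)$ for zero-mean $\varphi$, and $\|L^n\varphi^{(r)}\|_{L^1}\ge cR^{(r)}(n)$.

*Proof.* By Lemma 2, assume $\varphi\in\mathcal N$ and $\mathcal T\varphi\le x^r$. Then $\sum d_j\le w_0\le C$. By (6) and (7),
$$0\le w_0\chi-\Phi=\chi\int_0^x\frac{\mathcal T\varphi}\chi\le Cx^{1+r},\qquad0\le\int_0^xq_j-d_j\chi\le Cd_jx^{1+r}.$$
Put $\hat\tau_i=\chi(\tau_i)\asymp\tau_i$. Integrating (9) over $[0,\tau_k]$ gives
$$\Phi_n(\tau_k)=w_0\hat\tau_{n+k}-\sum_{j<n}d_j\hat\tau_{n+k-j-1}-\varepsilon_{n,k},\tag{15}$$
where
$$0\le\varepsilon_{n,k}\le C\tau_{n+k}^{1+r}+C\sum_{j<n}d_j\tau_{n+k-j-1}^{1+r}.$$
If $\varphi=\varphi^{(r)}$, then also $\varepsilon_{n,k}\ge c\tau_{n+k}^{1+r}$.

For $k=0$ the left side of (15) vanishes. Sum over $0\le n\le m$ and use $w_i=w_0-\sum_{j<i}d_j$. The result is
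$$\sum_{i=0}^m\hat\tau_i\,w_{m-i}=\sum_{n=0}^m\varepsilon_{n,0}\le C\Sigma(m)\qquad(m\ge1).\tag{16}$$

*Upper bound.* The sequence $w_i$ is nonincreasing, so (16) gives $w_m\le C\Sigma(m)/S_\beta(m)$. Apply (10) to $\varphi_m$, which is at most $w_m$ by (11). This gives
$$\|\varphi_{2m+1}\|_{L^1}\le\|\varphi_{2m}\|_{L^1}\le2w_m\tau_m\le CR^{(r)}(2m+1).$$
The case $n=1$ is trivial.

*Lower bound.* Let $\varphi=\varphi^{(r)}$, so that the sum in (16) is at least $c\Sigma(m)$. Take $m=\Lambda n$ with an integer $\Lambda\ge2$, and separate the terms with $m-i<n$:
$$c\Sigma(n)\le C\Lambda S_\beta(n)\,w_n+\tau_{(\Lambda-1)n}\sum_{j<n}w_j.$$
By (16), $\tau_n\sum_{j<n}w_j\le C\Sigma(n)$. So the last term is at most $C\Lambda^{-\beta}\Sigma(n)$. Taking $\Lambda$ large gives
$$w_n\asymp\Sigma(n)/S_\beta(n).$$

This has two consequences. First, $\tau_n^r\le Cw_n$. Second, $\sum_{j<n}w_j\le Cnw_n$. Indeed, with $\gamma=\min(\beta,\frac12)$ and $1\le j\le n$,
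$$\frac{S_\beta(n)}{S_\beta(j)}\le\frac{S_\gamma(n)}{S_\gamma(j)}\le C(n/j)^{1-\gamma}.$$

Now use (15) with $k=\Lambda'n$ for an integer $\Lambda'\geq1$. For $j<n$ we have $\hat\tau_{n+k-j-1}-\hat\tau_{n+k}\le C(j+1)\tau_k/k$. Also $\sum_{j<n}(j+1)d_j\le\sum_{j<n}w_j$. Hence
$$\Phi_n(\tau_k)\ge w_n\hat\tau_{n+k}-C\frac{\tau_k}k\,nw_n-C\tau_k^{1+r}\ge\tau_kw_n\Bigl(c-\frac C{\Lambda'}-\frac C{\Lambda'^{\,r\beta}}\Bigr).$$
For a large fixed $\Lambda'$, we get $\|\varphi_n\|_{L^1}\ge\Phi_n(\tau_k)\ge cR^{(r)}(n)$. ∎

To prove Theorem B it suffices to treat three kinds of parameter interval.

On $[\frac32,\alpha_+]$ take $r=1$. Then $R^{(1)}=R_\alpha$. The function $\varphi^{(1)}$ is smooth, since its primitive is $\frac x{1+Mx}\int_x^1(1+My)\,dy$.

On $[1,\frac32]$ take $r'=\frac23$ and $r=\frac34$. On $[\alpha_-,1]$ take any $0<r'<r<\alpha_-$. In both cases $(1+r')\beta$ is bounded below by a number greater than $1$. Therefore $R^{(r')}\asymp R^{(r)}\asymp R_\alpha$ uniformly, and the upper bound follows from $[\varphi]_r\le[\varphi]_1$.

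For the lower bound in these two cases, note that $\varphi^{(r)}$ is smooth on $(0,1]$ and $[\varphi^{(r)}]_r<\infty$. Multiply its derivative by a smooth cutoff equal to $0$ on $[0,\varepsilon]$ and $1$ on $[2\varepsilon,1]$, and take the zero-mean primitive $\tilde\varphi$. Then $\tilde\varphi\in C^\infty[0,1]$ and $[\tilde\varphi-\varphi^{(r)}]_{r'}=O(\varepsilon^{r-r'})$. Proposition 3, applied with both $r$ and $r'$, gives $\|L^n\tilde\varphi\|_{L^1}\ge cR_\alpha(n)$ for a small fixed $\varepsilon$. Rescaling finishes the proof. ∎

## 6. Averaging the environment

From now on we assume (I) or (E), and $\beta=1/\alpha_-$.

As $x\to0$, the law of $\alpha$ weighted by $(2x)^\alpha$ concentrates at $\alpha_-$. Hence $V(yx)/V(x)\to y^{\alpha_-}$, and $\ell_n$ is regularly varying with index $-\beta$. We use standard properties of regular variation [BGT].

We also use the following observation.

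**Good times.** Suppose a sequence of random variables converges almost surely. By Egorov's theorem it converges uniformly on a set $\mathcal G$ of positive measure. By Birkhoff's theorem, for almost every $\omega$ and every $a\in\mathbb R$, there are integers $k_n=an+o(n)$ with $\sigma^{k_n}\omega\in\mathcal G$.

The next lemma extends the return-time asymptotics of [BB, BBR], by their method.

**Lemma 4.** Almost surely, whenever $s_n/n\to a$ and $t_n/n\to b>a$,
$$\tau(s_n,t_n)/\ell_n\to(b-a)^{-\beta}.$$

Since this holds for all such sequences, the convergence is locally uniform in $a<b$.

*Proof.* By the good-times observation and monotonicity in $s$, it suffices to prove $\tau(0,n)\sim\ell_n$. Put
$$\zeta_j(y)=\alpha_-\,y^{-\alpha_-}(2\ell_ny)^{\alpha_j},$$
which is nondecreasing in $y$. For fixed $y,b>0$, we claim that almost surely
$$\sum_{0\le j<bn}\zeta_j(y)\to b.\tag{17}$$
Under (I), the mean tends to $b$ and each term is $O(n^{-3/4})$. Hoeffding's inequality and the Borel–Cantelli lemma give (17).

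Under (E), we have $\alpha_-(2\ell_n)^{\alpha_-}\sim1/(n\,\mathbb P(\alpha=\alpha_-))$. For every $\delta>0$ and large $n$,
$$1_{\{\alpha_j=\alpha_-\}}\le(2\ell_ny)^{\alpha_j-\alpha_-}\le\delta^{\alpha_j-\alpha_-}.$$
Apply Birkhoff's theorem and let $\delta\to0$ to get (17).

Let $y_j=\tau(j,n)/\ell_n$, $z_j=y_j^{-\alpha_-}$ and $\xi_j=(2\ell_ny_j)^{\alpha_j}$. For $j<n$ we have $y_{j+1}=y_j(1+\xi_j)$ and $\xi_j\le1$. Thus
$$z_j-z_{j+1}=\kappa_j\zeta_j(y_j),\qquad\kappa_j=\frac{1-(1+\xi_j)^{-\alpha_-}}{\alpha_-\xi_j}\in[c,1].$$
Sum until $y_j$ first exceeds a fixed $\Lambda$. By (17), $z_0\le\Lambda^{-\alpha_-}+1+o(1)$. Hence $\limsup z_0\le1$, and for large $n$ we have $y_j\ge\frac12$ for all $0\le j\le n$.

Next let $k=\lfloor(1-\varepsilon)n\rfloor$. Summing over $k\le j<n$ gives $z_k\ge c\varepsilon/2$ for large $n$. So $y_k$ is bounded, and $\kappa_j\to1$ uniformly for $j<k$. Therefore
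$$z_0\ge(1-o(1))\sum_{0\le j<k}\zeta_j(\tfrac12)\to1-\varepsilon.$$
Hence $z_0\to1$. ∎

Call a measurable family $h_\omega\in\mathcal D$ *admissible* if $L_{\alpha(\omega)}h_\omega=h_{\sigma\omega}$ and $0<\mathbb Eh_\omega(\frac12)<\infty$. The event $\{h_\omega=0\}$ is invariant, so $h_\omega>0$ almost surely. Write $h_t=h_{\sigma^t\omega}$, $H_t=\frac12h_t(\frac12)$ and $\bar H=\mathbb EH_0$. For $j\ge k$ put
$$e_k(j)=\int_{\tau(k,j+1)}^{\tau(k,j)}h_k=\int_0^1BA_{k,j}h_k.$$
This is the mass present at time $k$ that first reaches $Y$ at time $j$.

**Lemma 5.** Let $h$ be admissible. Almost surely, whenever $(k,i,i')/n\to(a,b,b')$ with $a<b<b'$,
$$\frac1{n\ell_n}\sum_{i\le j<i'}e_k(j)\to\bar H\int_b^{b'}(z-a)^{-\beta}dz.$$

*Proof.* We first show that
$$h_k=\sum_{s<k}A_{s+1,k}Bh_s.\tag{18}$$
By (1), the difference of the two sides is $\lim_{s\to-\infty}A_{s,k}h_s\in\mathcal D$. By stationarity, the expected integral of the right side over $Y$ is
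$$\sum_{m\ge1}\mathbb E\int_{\tau(1,m+1)}^{\tau(1,m)}Bh_0=\mathbb E\int_Yh_0<\infty.$$
So the difference vanishes on $Y$, and hence everywhere.

Integrate (18) over $J=[\tau(k,i'),\tau(k,i)]$. By (5), the term with index $s$ is
$$(1+o(1))\,H_s\bigl(\tau(s+1,i)-\tau(s+1,i')\bigr),$$
uniformly in $s$. By Birkhoff's theorem, $n^{-1}\sum_sH_s\delta_{s/n}$ converges vaguely to $\bar H\,dy$. So by Lemma 4, the sum over $s\ge-\Lambda n$, divided by $n\ell_n$, tends to
$$\bar H\int_{-\Lambda}^a\bigl[(b-y)^{-\beta}-(b'-y)^{-\beta}\bigr]dy.$$
As $\Lambda\to\infty$ this tends to the claimed limit.

It remains to bound the terms with $s<-\Lambda n$. Fix $\gamma\in(\alpha_-,1+\alpha_-)$. For small $x$ we have $g_\alpha'\le(g_\alpha/x)^\gamma$, uniformly in $\alpha$. For large $\Lambda$ we have $k\ge s/2$, so Lemma 4 gives, on $J$,
$$G_{s+1,k}'(x)\le\bigl(\tau(s+1,k)/x\bigr)^\gamma\le C(\ell_{|s|}/\ell_n)^\gamma.$$
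These terms therefore contribute at most $C\ell_n^{1-\gamma}\sum_{m>\Lambda n}H_{-m}\ell_m^\gamma$. We have $\sum_{m=1}^NH_{-m}=O(N)$ and $\beta\gamma>1$. Summing over dyadic blocks bounds the contribution by $Cn\ell_n\Lambda^{1-\beta\gamma}$ for large $n$. ∎

If $\beta\le1$, then $\ell_n\ge cn^{-\beta}$, so $W_n\to\infty$. Also $W_n$ is regularly varying with index $1-\beta$. Summing Lemma 5 over dyadic blocks gives, almost surely,
$$\sum_{0\le j<n}e_0(j)\sim\bar HW_n\quad(\beta\le1),\qquad\sum_{j\ge n}e_0(j)\sim\bar H\sum_{j>n}\ell_j\quad(\beta>1).\tag{19}$$

## 7. Equivariant densities in infinite measure

**Proposition 6.** If $\alpha_-\ge1$, an admissible family exists.

*Proof.* In each case we choose $h^\circ\in\mathcal D$ with $h^\circ\le Cx^{-\alpha_--1/4}$. Put $\eta_\alpha=L_\alpha h^\circ-h^\circ$. Then
$$\int_x^1\eta_\alpha=\int_{g_\alpha(x)}^xh^\circ-\int_{1/2}^{(1+x)/2}h^\circ.\tag{20}$$
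The right side tends to $0$ with $x$. The estimates below show that $\eta_\alpha$ is integrable, so it has zero mean.

Let $h^{(n)}=L_{-n,0}h^\circ\in\mathcal D$. Then
$$h^{(n+1)}-h^{(n)}=L_{-n,0}\,\eta_{\alpha_{-n-1}}.\tag{21}$$
Pointwise convergence in $\mathcal D$ is locally uniform, so an almost sure limit of $h^{(n)}$ is equivariant. It suffices to prove convergence to a limit with finite nonzero mean.

**Case (E).** Take $h^\circ=x^{-\alpha_-}$ and put $\varepsilon=\alpha-\alpha_-$. Using $\xi=(2x)^\alpha(1+\xi)^{-\alpha}$, we find
$$A_\alpha h^\circ-h^\circ=x^{-\alpha_-}\bigl((1+\xi)^{\alpha_-}g'-1\bigr)=x^\varepsilon F(\xi,\alpha)$$
with $F$ smooth. As $\xi\le Cx$, the function $\eta_\alpha$ is the sum of $F(0,\alpha)x^\varepsilon$ and a uniformly Lipschitz function. The first summand is constant if $\varepsilon=0$. Otherwise its seminorm $[\,\cdot\,]_r$ is at most $Cr$ for $r=\min(\varepsilon,1)$.

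Subtract the mean from each summand and apply Theorem A(c). This gives
$$\sum_{n\geq0}\sup_xx^K|L_{0,n}\eta_\alpha(x)|\le C,$$
uniformly in $\alpha$ and in the sequence. By stationarity, the increments (21) are absolutely summable in $L^1(\mathbb P)$. So $h^{(n)}(x)$ converges almost surely and in $L^1(\mathbb P)$ to a limit $h_\omega(x)$.

To see that the limit is nonzero, put $H^{[k]}=BL_{0,k}h^\circ(0)$. Then $\mathbb EH^{[k]}\to\frac12\mathbb Eh_\omega(\frac12)$. Compute the integral of $(L_{0,n}-A_{0,n})h^\circ$ using (2) and then using (1). This gives
$$\int_{\tau(0,n)}^1h^\circ\le\sum_{0\le k<n}H^{[k]}\,\tau(k+1,n).$$
Sum over those $n\in[N,2N]$ for which $\alpha_n=\alpha_-$. By Lemma 4 and Birkhoff's theorem, the left side is eventually at least $cNS_\beta(N)$.

For fixed $k$, the counts $\#\{k<j<n:\alpha_j=\alpha_-\}$ are distinct for these $n>k$. By (3), the right side is therefore at most $CS_\beta(N)\sum_{k<2N}H^{[k]}$. Thus $\liminf N^{-1}\sum_{k<2N}H^{[k]}>0$ almost surely. Fatou's lemma gives $\mathbb Eh_\omega(\frac12)>0$.

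**Case (I).** We take for $h^\circ$ a fixed point of $\bar L=\mathbb EL_\alpha$. We construct it directly, since we need a bound on its second derivative.

Differentiating (4) gives, for $\psi\in\mathcal D$ with $D\psi$ locally Lipschitz,
$$|D^2A\psi|\le\lambda^2A|D^2\psi|+C(1-\lambda)A\psi,\qquad|D^2B\psi|\le\tfrac14B|D^2\psi|+CB\psi.$$
So for large $K_2$, the subcone $\{|D^2\psi|\le K_2\psi\}$ of $\mathcal D$ is invariant. It is closed under locally uniform limits.

Let $\psi_n=\sum_{k<n}\bar L^k1$. We claim that $\psi_n(1)\to\infty$. Otherwise the values $\bar L^k1(0)\le1+C\psi_k(1)$ would be bounded. Uniformly bounded probability densities in $\mathcal D$ are bounded below at $1$, which would force $\psi_n(1)\to\infty$ after all.

Let $h^\circ$ be a locally uniform limit point of $\psi_n/\psi_n(1)$. Since $|\bar L\psi_n-\psi_n|\le1/x$, we have $\bar Lh^\circ=h^\circ$. Take expectations in the identity (20), and use $x-g_\alpha(x)\ge x^{1+\alpha}/2$. This gives
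$$h^\circ(x)\le C/\mathbb Ex^\alpha\le Cx^{-\alpha_--1/4}.$$
By (4), the second derivative bound and $\log(x/g)\le\xi$, we have $|D(A_\alpha h^\circ-h^\circ)|\le C\xi h^\circ$. Hence $[\eta_\alpha]_{-1/4}\le C$.

By independence, $h^{(n)}(x)$ is a martingale. Theorem A(b), stationarity and $u\le1$ give
$$\sum_n\mathbb E\bigl|h^{(n+1)}(x)-h^{(n)}(x)\bigr|^2\le C_x\,\mathbb E\sum_n\tau(0,n)^{3/2}u(0,n).$$
Put $N_n=\sum_{k=0}^nu(0,k)$. By (12), the last sum is at most $C\sum_nu(0,n)N_n^{-3/2}\le3C$. So the martingale converges almost surely and in $L^2$. Its limit has mean $h^\circ(x)>0$. ∎

## 8. Proof of Theorem C

Normalise the family from Proposition 6 so that $\bar H=1$. It is nonintegrable by (19).

By Theorem A(b), the case $\varphi=1$ implies the theorem for Lipschitz $\varphi$. Riemann integrable functions follow by approximation from above and below.

Fix a typical $\omega$, a number $\delta>0$, and any sequence $x_n\in[\delta,1]$. Put
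$$U_n(k)=W_n\frac{L_{k,n}1(x_n)}{h_n(x_n)}.$$
We must show that $U_n(0)\to1/(\Gamma(\beta)\Gamma(2-\beta))$.

*Step 1: equicontinuity in the starting time.* Let $s\le k\le n$. By (12) and $L_{s,k}1\in\mathcal D$,
$$[L_{s,k}1-1]_{-1/2}\le C\tau(s,k)^{-1/2}.$$
Theorem A(b) then gives
$$\Bigl|\frac{U_n(s)}{U_n(k)}-1\Bigr|\le C_\delta\Bigl(\frac{\tau(k,n)}{\tau(s,k)}\Bigr)^{1/2}.$$
Suppose $-n\le s\le k\le(1-\varepsilon)n$ and $k-s\le\varepsilon'n$. By Lemma 4, the right side is at most $C_\delta(\varepsilon'/\varepsilon)^{\beta/2}+o(1)$, uniformly. So the functions $z\mapsto\log U_n(\lfloor zn\rfloor)$ are asymptotically equicontinuous on compact subsets of $[-1,1)$.

*Step 2: decomposition by first entrance.* Fix $a\in[0,1)$. Choose good times $k=an+o(n)$ for the first limit in (19). Then the measures
$$W_n^{-1}\sum_{j\ge k}e_k(j)\,\delta_{j/n}$$
converge vaguely to the measure $\pi_a$ on $[a,\infty)$ with $\pi_a([a,z])=(z-a)^{1-\beta}$ for $z>a$. When $\beta=1$, this is the point mass at $a$.

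Let $0<\varepsilon<(1-a)/3$ and $m=\lfloor(1-\varepsilon)n\rfloor$. By (2),
$$h_n=\sum_{j=k}^{m-1}L_{j+1,n}BA_{k,j}h_k+L_{m,n}A_{k,m}h_k.\tag{22}$$
By (5) and Theorem A(b), the $j$-th term of the sum, evaluated at $x_n$, is
$$(1+o(1))\,e_k(j)\,L_{j+1,n}1(x_n),$$
uniformly in $j$.

*Step 3: the remainder.* We bound the last term of (22) relative to $h_n$. This requires no information about the environment just before time $n$.

Let $m'=\lfloor(1-2\varepsilon)n\rfloor$ and $J=[\tau(m',n),\tau(m',m)]$. The ratio of the endpoints of $J$ tends to $2^\beta$. Both $A_{k,m'}h_k$ and $h_{m'}$ lie in $\mathcal D$, so on $J$ each is comparable to its average. Therefore $A_{k,m'}h_k\le\kappa h_{m'}$ on $J$, where
$$\kappa=C\,\frac{\sum_{m\le j<n}e_k(j)}{\sum_{m\le j<n}e_{m'}(j)}\le C_a\varepsilon^\beta+o(1)$$
by Lemma 5.

The map $G_{m',m}$ sends $[\tau(m,n),1]$ onto $J$. So on $[\tau(m,n),1]$,
$$A_{k,m}h_k\le\kappa A_{m',m}h_{m'}\le\kappa h_m.$$
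The value $L_{m,n}\psi(1)$ depends only on $\psi$ on that interval. Hence the remainder at $1$ is at most $\kappa h_n(1)$. Both functions lie in $\mathcal D$, so the remainder at $x_n$ is at most $C_\delta\kappa h_n(x_n)$.

Dividing (22) by $h_n(x_n)$, we obtain
$$1-C_{a,\delta}\,\varepsilon^\beta-o(1)\le\frac1{W_n}\sum_{j=k}^{m-1}e_k(j)\,U_n(j+1)\le1+o(1).\tag{23}$$

*Step 4: identifying the limit.* By Step 1 and the upper bound in (23), the functions $U_n(\lfloor zn\rfloor)$ are locally uniformly bounded. So every subsequence has a further subsequence converging locally uniformly on $[-1,1)$ to a continuous $U\ge0$. Pass to the limit in (23), and then let $\varepsilon\to0$:
$$\int_{[a,1)}U\,d\pi_a=1\qquad\text{for all }a\in[0,1).$$
If $\beta=1$, this gives $U(0)=1$. If $\beta<1$, it is the Abel equation
$$(1-\beta)\int_a^1(z-a)^{-\beta}U(z)\,dz=1.$$
Multiply by $(a-y)^{\beta-1}$ and integrate over $a\in(y,1)$. Tonelli's theorem and the beta integral give
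$$\Gamma(\beta)\Gamma(2-\beta)\int_y^1U=\frac{(1-y)^\beta}\beta\qquad(0\le y<1).$$
Differentiating at $y=0$ gives $U(0)=1/(\Gamma(\beta)\Gamma(2-\beta))$. All subsequential limits therefore agree at $0$, which proves the theorem. ∎

## 9. Proof of Theorem D

Here $\beta>1$. By (4), $[L_\alpha1-1]_{\alpha_-}\le C$. Theorem A(a) gives
$$\|L_{-n-1,0}1-L_{-n,0}1\|_{L^1}\le C\tau(-n,0),$$
which is summable by Lemma 4. So $h_\omega=\lim L_{-n,0}1$ exists and is a probability density in $\mathcal D$. It is admissible, since $0<h_\omega(\frac12)\le2$. By (19),
$$\sum_{j\ge n}e_0(j)\sim Z_n\asymp n\ell_n.$$

Work on $[\delta,1]$, where $L_{s,t}1\le1/\delta$. By (2),
$$h_n=A_{0,n}h_0+\sum_{0\le j<n}L_{j+1,n}BA_{0,j}h_0.$$
The first term is $O(e_0(n))=o(Z_n)$. For the other terms we use (5), Theorem A(b) and the identity
$$L_{0,n}1-L_{j+1,n}1=\sum_{i=0}^jL_{i+1,n}(L_{\alpha_i}1-1).$$
They give
$$L_{j+1,n}BA_{0,j}h_0=e_0(j)\Bigl(L_{0,n}1+O\bigl(\min\{1,(j+1)\tau(j+1,n)\}\bigr)\Bigr).$$
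The errors with $j\ge(1-\varepsilon)n$ sum to at most $(C\varepsilon+o(1))Z_n$. Since $\sum_je_0(j)=1$, the remaining errors sum to at most
$$C_\varepsilon\ell_n\sum_{j<n}(j+1)e_0(j)=o(n\ell_n)=o(Z_n).$$
Thus $h_n=(1-Z_n)L_{0,n}1+o(Z_n)$, which is the theorem for $\varphi=1$. For Lipschitz $\varphi$, Theorem A(b) gives $L_{0,n}(\varphi-\int\varphi)=O(\ell_n)=o(Z_n)$. ∎
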